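\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{First-Order Polaron Formation in the Three-Band Peierls-Hubbard Model
at Large Charge-Transfer Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a hole added to the adiabatic three-band Peierls-Hubbard model
forms a small polaron through a first-order transition when the
charge-transfer energy is large. The proof treats the interacting Hamiltonian,
lets every oxygen relax, and holds uniformly in the size of the lattice. It
locates the critical coupling to within 8\%, bounds the Cu moment from below,
and shows that the barrier to move the polaron stays finite at the transition.
The continuous, barrierless transition found on a four-cell cluster
[Lorenzana and Dobry, cond-mat/9401025] is therefore not a general consequence
of intersite electron-lattice coupling.
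\end{abstract}

\maketitle

A hole in a Cu-O plane couples strongly both to the Cu spins and to the
stretching of the Cu-O bonds. The broad photoemission lines of undoped cuprates
have been attributed to the resulting lattice polaron~\cite{shen,mish}. How
this polaron appears as the electron-lattice coupling $\lambda$ grows matters
for transport. If it appears continuously, a hole near threshold can distort
the lattice and still move without activation. If it appears abruptly, it can
be pinned from the start.

For the three-band Peierls-Hubbard model, inhomogeneous Hartree-Fock (HF)
theory gives a localized hole, with a quenched Cu moment at large
$\lambda$~\cite{yon}. Lorenzana and Dobry~\cite{ld} diagonalized a four-cell
cluster and found instead a finite threshold, a surviving moment, and a
continuous transition at which the barrier to motion vanishes. The last feature
required the relaxation of all the oxygens~\cite{ld,dob}, and it contrasts with
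results for Holstein coupling~\cite{zhong}. Thresholds and barriers are well
understood for a single uncorrelated particle~\cite{emin,wein}. For a hole in a
Mott insulator, later work treated the Holstein $t$-$J$ model in infinite
dimensions, where the adiabatic transition is discontinuous~\cite{cap}, and by
cluster and retraceable-path methods~\cite{pre}. Multiband Peierls models with
quantum phonons show jumps of the polaron momentum, for a carrier without a
correlated background~\cite{yam}. We know of no proof of the order of the
transition for a correlated Cu-O plane of arbitrary size. The difficulty is
that an energy of order one must be extracted from two extensive energies,
neither of which is known. Grover~\cite{grover} has recently obtained a lower
bound on such a difference, the Mott gap of the one-band Hubbard model.

Here we settle the question for large charge-transfer energy. We sharpen
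Grover's world-line method so that it gives the energy to add a hole with
matching upper and lower bounds, for any pattern of O displacements and any
lattice size. We then minimize over all patterns. The finite threshold and the
survival of the moment seen in Ref.~\cite{ld} are confirmed. The transition,
however, is discontinuous and the barrier does not vanish. No assumption is
made about the state of the spins.

The lattice has $N=L^2$ cells, $L\ge4$, and periodic boundary conditions. The
Cu atoms are fixed, and the oxygen $j$ between the coppers $i$ and $k$ has a
static displacement $u_j$ along the bond. We use the hopping $t$ as the unit of
energy and put $x_j=\alpha u_j/t$, so that $t_{ij}=1+x_j$ and $t_{kj}=1-x_j$.
All patterns with $|x_j|\le1$ are allowed, that is, all those in which no
hopping changes sign. With the orbital phases absorbed in the hole operators,
\begin{equation}
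H(x)=-\sum_{\langle ij\rangle\sigma}t_{ij}
(d^\dagger_{i\sigma}p_{j\sigma}+{\rm H.c.})
+\Delta\sum_j n_j+U_d\sum_i n_{i\uparrow}n_{i\downarrow}
+U_p\sum_j n_{j\uparrow}n_{j\downarrow}
+U_{pd}\sum_{\langle ij\rangle}n_in_j .
\end{equation}
Let $E_n(x)$ be the ground-state energy with $n$ holes. With a spring constant
$K$ per bond and $\lambda=\alpha^2/Kt$, the plane with one added hole has total
energy
\begin{equation}
{\cal E}(x)=r(x)/\lambda+E_{N+1}(x),\qquad r(x)=\sum_jx_j^2 .
\end{equation}
This is the model of Ref.~\cite{ld}. By a minimum we always mean an absolute
minimum.

The outcome can be anticipated from the Zhang-Rice (ZR)
construction~\cite{zr}. On an isolated CuO$_4$ plaquette the ZR singlet mixes
with the doubly occupied Cu, which lies higher by $\delta=U_d-\Delta-2U_{pd}$.
The matrix element is $(2\sum_jt_{ij}^2)^{1/2}$. In the plane, neighboring
singlets share an oxygen and overlap~\cite{zhang}. As in Nagaoka's
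problem~\cite{nag}, the hole gains most from this when the nearby spins are
parallel. Then $\sum_jt_{ij}^2$ is replaced by the largest eigenvalue
$\Lambda(x)$ of the $N\times N$ matrix $S(x)$ defined by
\begin{equation}
(a,Sa)=\sum_j\left(t_{ij}^2a_i^2+t_{kj}^2a_k^2+t_{ij}t_{kj}a_ia_k\right).
\label{S}
\end{equation}
The uniform vector and the row sums show that $6\le\Lambda\le16$, and
$\Lambda(0)=6$. The hybridization energy of the hole is $\delta/2-R$, where
\begin{equation}
R(x)=\sqrt{\delta^2/4+2\Lambda(x)},\qquad R_0=R(0)=\sqrt{\delta^2/4+12}.
\end{equation}
In units of $1/R_0$, this suggests the lattice energy and the threshold
\begin{equation}
\Phi(x)=\kappa r(x)-\Gamma(x),\qquad
\Gamma=R_0(R-R_0),\qquad \kappa=\frac{R_0}{\lambda},\qquad
\kappa_c=\frac{R_0}{\lambda_c}=\sup_{x\ne0}\frac{\Gamma(x)}{r(x)} .
\label{Phi}
\end{equation}

We shall prove that this picture governs the full model when
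\begin{equation}
\delta\ge0,\qquad U_p\ge0,\qquad 0\le U_{pd}\le\Delta/256,\qquad
0<\lambda\le R_0,\qquad \epsilon\equiv\sqrt{R_0/\Delta}\le\epsilon_0 .
\label{regime}
\end{equation}
Here $\epsilon_0$, and the constants $C$ below, are positive numbers
independent of $L$, of $x$ and of all the parameters. The value of $C$ may
change from line to line. The results are the following.

(i) Every minimum of ${\cal E}$ is either \emph{weakly distorted}, with
$\max_j|x_j|\le C\sqrt\epsilon$, or \emph{polaronic}, with
$\sum_jt_{ij}^2\ge4.9$ at some Cu and hence $\max_j|x_j|>0.1$. All minima are
weakly distorted for $\lambda<(1-C\epsilon)\lambda_c$, and all are polaronic
for $\lambda>(1+C\epsilon)\lambda_c$. The two kinds coexist at some coupling in
between. Moreover
\begin{equation}
R_0/3.36\le\lambda_c\le R_0/2.9 .
\label{lc}
\end{equation}

(ii) For every $x$, every ground state with $N+1$ holes and every Cu,
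\begin{equation}
\langle(n_{i\uparrow}-n_{i\downarrow})^2\rangle\ge
\frac12+\frac{\delta}{4R(x)}-C\epsilon .
\label{moment}
\end{equation}

(iii) On any continuous path from a polaronic minimum to one of its lattice
translates, or to a weakly distorted pattern, ${\cal E}$ rises by at least
$1/(60\lambda)$.

All three rest on the estimate
\begin{equation}
\left|E_{N+1}(x)-E_N(x)-\left[\Delta+2U_{pd}+\delta/2-R(x)\right]\right|
\le C\epsilon/R_0\qquad\text{for all }x\text{ and }L,
\label{add}
\end{equation}
which we derive first.

We begin with some local inequalities. Call each Cu atom and each O spin
orbital $(j,\sigma)$ a site, and each neighboring pair $(i,j\sigma)$ a link. A
site has at most eight links. Define the charges $q_i=n_i-1$ and
$q_{j\sigma}=n_{j\sigma}$, and let $\nu_s=q_s^2$ and $Q=\sum_sq_s$. Put
\[
g=\Delta/4,\qquad G=H-(3g+2U_{pd})Q .
\]
Let $G_Q$ be the lowest eigenvalue of $G$ at charge $Q$, and $G_*=\min_QG_Q$.
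In $G$ a positive charge costs $g$ on O and $g+\delta$ on Cu, while a negative
charge costs $3g+2U_{pd}$. The other diagonal terms are
$U_pq_{j\uparrow}q_{j\downarrow}\ge0$ and $U_{pd}q_iq_{j\sigma}$ on each link.
Since $8U_{pd}\le g/8$, the diagonal terms involving a set of sites add up to
at least $7g/8$ per positive and $23g/8$ per negative charge in the set.

Let $G_{\setminus B}$ be $G$ without the terms that involve a set $B$ of sites.
Then
\begin{equation}
G_{\setminus B}\ge G_*,\qquad
G\ge G_{\setminus B}+\frac{3g}{8}\sum_{s\in B}\nu_s-\frac{512|B|}{g}.
\label{cut}
\end{equation}
For the first inequality, take a ground state of $G_{\setminus B}$ with the
sites of $B$ neutral. The omitted terms have zero expectation in it. For the
second, note that the hopping $h$ on a link has norm at most 2 and flips
$\nu_s$ at both ends. Hence $h\ge-g\nu_s/16-64/g$ for either end $s$, and we
sum this over the links that touch $B$.

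Next let $X$ be a set of sites with prescribed charges, $n_+$ of them positive
and $n_-$ negative. Let $G[X]$ be $G$ restricted to these charges, with the
hopping that touches $X$ removed. By the first inequality in Eq.~(\ref{cut}),
$G[X]\ge G_*+(7n_++23n_-)g/8$. In particular,
\begin{equation}
G[X]\ge G_*+\frac{3g}{2}+\frac g8|X|\qquad
\text{if }n_+\ge2\text{ or }n_-\ge1 .
\label{many}
\end{equation}
For a single positive charge we have more precisely
\begin{equation}
G[i]\ge G_*+g+\delta,\qquad G[j\sigma]\ge G_*+g-1024/g .
\label{one}
\end{equation}
On Cu this holds because the $U_{pd}$ terms are nonnegative. On O they are at
least $-U_{pd}(\nu_i+\nu_k)$. This is absorbed by the second inequality in
Eq.~(\ref{cut}), whose proof applies equally to $G_{\setminus\{j\sigma\}}$ with
$B=\{i,k\}$.

We now let one marked positive charge move. Its state is a family
$\psi=(\psi_s)$ of many-body vectors, with $q_s=1$ in $\psi_s$ and arbitrary
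charges elsewhere. On this space define the Hermitian operator
\[
\widetilde G=\bigoplus_sG[s]-A-A^\dagger,\qquad
(A\psi)_{j\sigma}=p^\dagger_{j\sigma}
(t_{ij}d_{i\sigma}\psi_i+t_{kj}d_{k\sigma}\psi_k),
\]
where $A$ moves the mark from Cu to O. Put $a_i=\|\psi_i\|$, so that
$\sum_\sigma\|d_{i\sigma}\psi_i\|^2=2a_i^2$. Bound $\|A\psi\|^2$ by dropping
$p^\dagger_{j\sigma}$. The cross term then contains
$\sum_\sigma d^\dagger_{i\sigma}d_{k\sigma}$ between the occupations
$(n_i,n_k)=(1,2)$ and $(2,1)$, where it has norm one. Therefore
$\|A\psi\|^2\le2(a,Sa)$ and $\|A\|^2\le2\Lambda$, whatever the spins do. Using
Eq.~(\ref{one}) and minimizing over the weights of $\psi$ on Cu and on O, we
obtain
\begin{equation}
\widetilde G\ge\omega\equiv G_*+g+\delta/2-R-1024/g .
\label{marked}
\end{equation}

The real added charge carries no mark, and it is hidden among a number of
virtual charges proportional to $N$. To single it out we use Grover's winding
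identity~\cite{grover}, which has a bosonic forerunner in Ref.~\cite{alssy}.
Expand the trace of $e^{-\beta G}$ at charge $Q$ in powers of the hopping. On a
finite lattice this is an absolutely convergent sum over histories of the
charges, periodic in imaginary time. Each hop either moves a positive charge or
creates or destroys a pair of opposite charges. Follow positive charges forward
in time and negative ones backward. A history then splits uniquely into
oriented loops $\gamma$, made of segments on sites joined by hops. Their
winding numbers $w(\gamma)$ around the time circle add up to $Q$. Thus
\begin{equation}
Q\,{\rm Tr}_Q\,e^{-\beta G}=\int d\gamma\;w(\gamma)Z(\gamma),
\label{wind}
\end{equation}
where $Z(\gamma)$ sums all histories containing $\gamma$, and $d\gamma$ sums
over the links and integrates over the times of its hops. The other hops are
restricted only by having to avoid the set $X$ that $\gamma$ occupies at each
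time. So $Z(\gamma)$ is the trace of an ordered product of propagators
$e^{-\tau G[X]}$ and of the hops of $\gamma$, each of norm at most 2.

Taking the norm of every hop separately, as in Ref.~\cite{grover}, would double
the last term of Eq.~(\ref{S}). That error is as large as the energy which
decides the transition, so we resum part of the loop before taking norms. Call
a time simple if $X$ is then a single positive charge. A loop with a simple
time has $w=1$. It consists of simple intervals separated by $m\ge0$ intervals
without simple times, which we call excursions. Summing over the motion in a
simple interval of length $\tau$ gives exactly $e^{-\tau\widetilde G}$.

During an excursion Eq.~(\ref{many}) applies. Since $\gamma$ is connected, its
part in the excursion is a single path from the entering to the leaving charge.
This path has $n\ge2$ hops and $n-1$ internal segments. The directions and
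lengths $\tau_1,\dots,\tau_{n-1}$ of these segments fix the duration $\theta$
of the excursion. Together with its starting time they fix all the hop times,
with unit Jacobian. Given either the entering or the leaving site, there are at
most $8^n$ choices of links. The norm of a block matrix is at most the largest
row or column sum of the norms of its blocks. The sum over links is therefore
an operator on the marked states with norm at most
\[
16^n\exp\Big[-\theta\Big(G_*+\frac{3g}2\Big)-\frac g8\sum_l\tau_l\Big]
\le16^n\,e^{-\theta\omega}\prod_le^{-g\tau_l/8}.
\]
The factors $e^{-\theta\omega}$ combine with those of the simple intervals into
$e^{-\beta\omega}$. Summing what remains over $n$, directions and lengths
gives, for each excursion,
\[
\eta=\sum_{n\ge2}16^n(16/g)^{n-1}\le C/g .
\]
The starting times contribute at most $\beta^m/m!$. Hence the loops with a
simple time contribute at most $C_Le^{-\beta(\omega-\eta)}$ to
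Eq.~(\ref{wind}), where $C_L$ is a dimension factor independent of $\beta$.

Every other loop with $w\ne0$ obeys Eq.~(\ref{many}) at all times. There are
$N$ such loops without hops. A loop with $n$ hops has $|w|\le n$, and the
length of its last segment is fixed by its direction and by closure. Counting
from one of the hops as before, these loops contribute at most
\[
C_L\,e^{-\beta(G_*+3g/2)}
\Big[N+5N\beta\sum_{n\ge1}2n\,16^n(16/g)^{n-1}\Big].
\]
Now let $\beta\to\infty$ at fixed $L$ in Eq.~(\ref{wind}). All size-dependent
prefactors drop out, and
\begin{equation}
G_Q\ge G_*+g+\delta/2-R-C/g\qquad\text{for every }Q\ne0 .
\label{lower}
\end{equation}
Since $R-\delta/2\le\sqrt{32}$, the minimum $G_*$ is attained at $Q=0$ and
equals $E_N$. The case $Q=1$ is the lower bound in Eq.~(\ref{add}), because
$1/\Delta=\epsilon^2/R_0$.

For the upper bound we confine the hole to a ferromagnetic square of side
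$\ell=\lceil\epsilon^{-1/2}\rceil$, or use the whole lattice if $L\le2\ell$.
Let $a\ge0$ be a normalized top eigenvector of $S$. Let $\chi_z$ be the
translates of a tent function on the square, normalized by
$\sum_z\chi_z(i)^2=1$. For neighbors,
$\sum_z[\chi_z(i)-\chi_z(k)]^2\le C/\ell^2$, and so
\[
\sum_z(\chi_za,S\chi_za)=\Lambda-\frac12\sum_jt_{ij}t_{kj}a_ia_k
\sum_z[\chi_z(i)-\chi_z(k)]^2\ge\Lambda-C/\ell^2 .
\]
Thus some unit vector $b$ supported in one square has
$(b,Sb)\ge\Lambda-C/\ell^2$.

Let $B$ contain that square, the adjoining O and the next Cu atoms, so that
$|B|\le C\ell^2$. In $B$ let $|F\rangle$ be the neutral state with all spins
up, and define
\[
\phi=\sum_ib_id^\dagger_{i\downarrow}|F\rangle,\qquad
\phi'=\sum_{\langle ij\rangle}t_{ij}b_i
(p^\dagger_{j\downarrow}-p^\dagger_{j\uparrow}d^\dagger_{i\downarrow}
d_{i\uparrow})|F\rangle .
\]
These orthogonal states have mean energies $g+\delta$ and $g$, and
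$-\langle\phi'|G|\phi\rangle=\|\phi'\|^2=2(b,Sb)$. Their best combination has
energy at most $g+\delta/2-R+C/(R_0\ell^2)$. Outside $B$ we use a ground state
of $G_{\setminus B}$ with definite charge. By Eq.~(\ref{cut}) its energy is at
most $G_*+C\ell^2/g$. Its charge is zero, since otherwise filling $B$
neutrally would contradict Eq.~(\ref{lower}). The terms coupling $B$ to the
outside have zero expectation in the product state. Both errors are at most
$C\epsilon/R_0$, which completes the proof of Eq.~(\ref{add}).

We turn to the minimization of $\Phi$. Keep $a$ as above and let
$\rho=\max_ia_i^2$ be the largest weight on one plaquette.
Equation~(\ref{S}) can be rewritten as
\begin{equation}
\Lambda-6=\sum_j\left[-\tfrac12(a_i-a_k)^2+2x_j(a_i^2-a_k^2)
+x_j^2(a_i^2-a_ia_k+a_k^2)\right].
\end{equation}
With $T=\sum_j(a_i-a_k)^2$ and $W=\sum_j(a_i^2-a_k^2)^2$, it follows that
\begin{equation}
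0\le\Gamma\le\Lambda-6\le-T/2+2\sqrt{rW}+\rho r .
\label{basic}
\end{equation}
This shows the origin of the jump. On each bond the gain $W$ and the kinetic
cost $T$ differ by the factor $(a_i+a_k)^2$, so a distortion pays only when the
hole is already concentrated.

To make this quantitative, take a Cu with amplitude $a_i$ and any $n$ of its
neighbors $k$, and put $c_k=\min(a_i,a_k)$. The sequences $(a_i-c_k)^2$ and
$(a_i+c_k)^2$ are oppositely ordered. Chebyshev's sum inequality and the
triangle inequality give
\begin{equation}
\sum_k(a_i^2-c_k^2)^2\le
\Big[a_i+\Big(\frac1n\sum_ka_k^2\Big)^{1/2}\Big]^2\sum_k(a_i-c_k)^2 .
\label{cheb}
\end{equation}
For $n=4$ the prefactor is at most $f(a_i^2)$, where
$f(p)=(\sqrt p+\frac12\sqrt{1-p})^2$. This function increases on $[0,1/2]$,
and $f(1-p)\le f(p)$ for $p\ge1/2$. So $f(a_i^2)\le f(\rho)$ at every Cu. In
the sum over $i$ each bond contributes only at its larger end, which gives
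$W\le f(\rho)T$. Maximizing Eq.~(\ref{basic}) over $T$ we find
\begin{equation}
\Gamma\le\Big[3\rho+2\sqrt{\rho(1-\rho)}+\frac{1-\rho}2\Big]r\le
\begin{cases}2.75\,r&\text{if }\rho\le1/2,\\[2pt]
\frac14(7+\sqrt{41})\,r\le3.36\,r&\text{always.}\end{cases}
\label{gain}
\end{equation}

In the other direction, move four oxygens toward one Cu with $|x_j|=0.4$, so
that $r=0.64$. Take the trial vector $b$ equal to 1 on that Cu, $0.1$ on its
four neighbors, $0.025$ on its four diagonal neighbors and zero elsewhere. Then
\[
(b,(S-8)b)=-0.16+0.336-0.1856+0.02-0.01>0 .
\]
Hence $\Lambda\ge8$. At fixed $\Lambda$, $\Gamma$ increases with
$R_0\ge\sqrt{12}$, so $\Gamma\ge8\sqrt3-12>1.856=2.9\,r$. With
Eq.~(\ref{gain}) this proves Eq.~(\ref{lc}).

A concentrated hole needs a finite distortion. If $a_i^2\ge1/2$, the four
neighboring amplitudes sum to at most $2a_i$. The off-diagonal entries of $S$
are at most $1/2$, so the eigenvalue equation at $i$ gives
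$6\le\Lambda\le\sum_jt_{ij}^2+1$. Therefore
\begin{equation}
a_i^2\ge\tfrac12\quad\Longrightarrow\quad
\sum_jt_{ij}^2\ge5,\qquad r\ge(\sqrt5-2)^2>\tfrac1{20}.
\label{jump}
\end{equation}

On the other hand, a distortion that leaves the hole spread out is never
optimal. With $\Phi_0=\min\Phi\le0$, we claim that
\begin{equation}
\rho\le\tfrac12\quad\Longrightarrow\quad\Phi-\Phi_0\ge\kappa r/20 .
\label{spread}
\end{equation}
Suppose first that $\Gamma\le1.856$. The trial pattern gives
$\Phi_0\le0.64(\kappa-2.9)$. As $\Phi_0\le0$, the right side may be multiplied
by $\Gamma/1.856\le1$. This yields
\begin{equation}
\Phi-\Phi_0\ge\kappa\,(r-\Gamma/2.9)\qquad(\Gamma\le1.856),
\label{small}
\end{equation}
and Eq.~(\ref{gain}) proves the claim in this case.

If instead $\Gamma>1.856$, then $\Lambda>7.856$ and $r>2/3$. For $\rho\le1/2$
we have $T\ge8W/9$ and $W\le4\sum_ia_i^4\le2$. The function $-4W/9+2\sqrt{rW}$
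increases on this range of $W$, so Eq.~(\ref{basic}) gives
$\Lambda\le(2+\sqrt{r/2})^2+10/9$. Compare with the breathing of one plaquette
with amplitude $\sqrt\Lambda/2-1\le1$. Its top eigenvalue is at least
$\Lambda$, and its sum of squares $r'$ obeys $\sqrt{r'}=\sqrt\Lambda-2>0.8$.
Since $\sqrt\Lambda-\sqrt{\Lambda-10/9}<0.21$, we get
$\sqrt{r/2}\ge\sqrt{r'}-0.21\ge0.7375\sqrt{r'}$, and so $r'\le0.92\,r$. Thus
\begin{equation}
\Phi-\Phi_0\ge\kappa(r-r')\ge0.08\,\kappa r>\kappa/20
\qquad(\Gamma>1.856,\ \rho\le\tfrac12),
\label{large}
\end{equation}
and Eq.~(\ref{spread}) is proved.

It remains to include the undoped background. Its energy $E_N(x)$ is extensive
and might favor small distortions everywhere. Apply Eq.~(\ref{cut}) with
$B=\{s\}$ to an undoped ground state. It gives $\langle\nu_s\rangle\le C/g^2$,
so the expectation of $d^\dagger_{i\sigma}p_{j\sigma}+{\rm H.c.}$ is at most
$C/g$ in magnitude. By the variational principle,
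\begin{equation}
|E_N(x)-E_N(x')|\le\frac{2\zeta}{\lambda}\sum_j|x_j-x'_j|,\qquad
\zeta=\frac{C\lambda}{\Delta}\le C\epsilon^2 .
\label{force}
\end{equation}
Let $y=y(x)$ be the pattern obtained by shortening each displacement by
$\zeta$, that is, $y_j={\rm sgn}(x_j)\max(|x_j|-\zeta,0)$. Then
$r(x)=r(x-y)+r(y)+2\zeta\sum_j|y_j|$, and the last term pays for
Eq.~(\ref{force}). The undoped total energy ${\cal E}_0=r/\lambda+E_N$
therefore obeys
\[
{\cal E}_0(x)\ge\min{\cal E}_0+r(y)/\lambda .
\]
In particular a minimum $x^0$ of ${\cal E}_0$ has $|x^0_j|\le\zeta$. Now let
$v$ minimize $\Phi$, and let $v'$ be $v$ shortened by $2\zeta$. The pattern
$x^0+v'$ is allowed, and Eq.~(\ref{force}) gives
\[
{\cal E}_0(x^0+v')\le\min{\cal E}_0
+\frac1\lambda\Big[r(v')+4\zeta\sum_j|v'_j|\Big]
\le\min{\cal E}_0+\frac{r(v)}\lambda .
\]
Changing every displacement by at most $3\zeta$ changes the row sums of $|S|$,
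the norm of $S$ and hence $\Gamma$ by at most $C\zeta$. Adding
Eq.~(\ref{add}) to these two bounds and subtracting one from the other, we
arrive at
\begin{equation}
R_0\left[{\cal E}(x)-\min{\cal E}\right]\ge\Phi(y(x))-\Phi_0-C\epsilon
\qquad\text{for all }x\text{ and }L .
\label{transfer}
\end{equation}

Statement (i) now follows. A minimum $x$ of ${\cal E}$ has
$\Phi(y)\le\Phi_0+C\epsilon$, and $\kappa\ge1$ by Eq.~(\ref{regime}). If
$\rho(y)\le1/2$, Eq.~(\ref{spread}) gives $r(y)\le C\epsilon$ and $x$ is weakly
distorted. If $\rho(y)>1/2$, Eq.~(\ref{jump}) shows that $x$ is polaronic. For
small $\epsilon_0$ the two kinds exclude each other.

In the polaronic case $(\kappa-\kappa_c)r(y)\le\Phi(y)\le C\epsilon$ with
$r(y)>1/20$, so $\kappa\le\kappa_c+C\epsilon$. In the weakly distorted case
$\Phi(y)\ge-2.75\,r(y)$, so $\Phi_0\ge-C\epsilon$. By Eqs.~(\ref{gain}) and
(\ref{jump}), the supremum $\kappa_c\ge2.9$ is attained at a pattern with
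$r\ge1/20$. Hence $\Phi_0\le-(\kappa_c-\kappa)/20$ when $\kappa<\kappa_c$, and
the weakly distorted case requires $\kappa\ge\kappa_c-C\epsilon$. Finally, the
couplings that admit a minimum of each kind form two nonempty closed sets
covering $(0,R_0]$. They must intersect, and at a common point the two kinds
coexist.

The jump also appears in the electronic state. Let $x$ be a minimum and $\Psi$
any of its ground states. Then $x$ also minimizes
$r/\lambda+\langle\Psi|H|\Psi\rangle$ at fixed $\Psi$. The bond orders
$\sum_\sigma\langle d^\dagger_{i\sigma}p_{j\sigma}+{\rm H.c.}\rangle$ on the
two sides of an oxygen therefore differ by $2|x_j|/\lambda$, or by at least
this much if $|x_j|=1$. The largest difference jumps from at most
$C\sqrt\epsilon/\lambda$ to more than $0.2/\lambda$.

We next examine the Cu moment. Let $\Psi$ be a ground state with $N+1$ holes,
$\Pi$ the projector on $n_i=2$, and $D=\|\Pi\Psi\|^2$ the double occupancy.
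The eigenvalue equation gives $(G[i]-G_1)\Pi\Psi=-\Pi G(1-\Pi)\Psi$. By
Eqs.~(\ref{one}) and (\ref{add}), $G[i]-G_1\ge R+\delta/2-C\epsilon/R_0$. The
Cu hybridizes with a single combination of O orbitals, so
\[
\|\Pi G(1-\Pi)\|^2\le2\sum_jt_{ij}^2\le2\Lambda=R^2-\delta^2/4 .
\]
Consequently
\[
\frac D{1-D}\le(1+C\epsilon)\frac{R-\delta/2}{R+\delta/2},\qquad
D\le\frac12-\frac\delta{4R}+C\epsilon .
\]
The same argument with Eq.~(\ref{many}) bounds the probability of $n_i=0$ by
$C/g^2$, and Eq.~(\ref{moment}) follows. A nonmagnetic HF state has squared
moment $\langle n_i\rangle-\langle n_i\rangle^2/2\le1/2$. For fixed $\delta>0$
and large $\Delta$, no allowed distortion brings the exact moment down to that
value.

For the motion of the polaron we need the energy of the patterns with
$\rho=1/2$. Equation~(\ref{basic}) gives $2.9\,r-\Gamma\ge T/2-W/2.4$ for them.
We split the right side into the four bonds of the Cu with weight $1/2$ and the
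remaining bonds. Let $M\le1/2$ be the total weight on its four neighbors. The
four bonds contribute at least $(\sqrt2-\sqrt M)^2$ to $T$. By
Eq.~(\ref{cheb}), their share of $T/2-W/2.4$ is at least
\[
(\sqrt2-\sqrt M)^2\left[\frac12-\frac{(\sqrt2+\sqrt M)^2}{9.6}\right].
\]
This decreases with $M$. It exceeds $0.06$ at $M=1/3$ and equals $1/64$ at
$M=1/2$.

On the remaining bonds Eq.~(\ref{cheb}) applies with $n\ge3$ and total weight
at most $1/2$, so its prefactor is at most $2/3$. Their share is thus at least
$2/9$ of their contribution to $T$. Twelve of these bonds leave the four
neighbors, and for $L\ge4$ they reach each farther Cu at most twice. When
$M\ge1/3$ they contribute at least
$(\sqrt{3M}-\sqrt{1-2M})^2\ge(1-1/\sqrt3)^2$ to $T$, so the share exceeds
$0.039$. For all $M$ the two shares therefore add up to more than $1/20$. With
Eqs.~(\ref{small}) and (\ref{large}),
\begin{equation}
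\rho=\tfrac12\quad\Longrightarrow\quad\Phi-\Phi_0\ge\kappa/58 .
\label{ridge}
\end{equation}

Now follow any of the paths in (iii). Since $|y_j|<1$, the matrix $S(y)$ is
irreducible. By the Perron-Frobenius theorem its top eigenvector is unique, and
so it varies continuously along the path. At the start some Cu has
$a_i^2>1/2$. At the end this Cu has $a_i^2<1/2$, either because the weight has
moved to another Cu or by Eq.~(\ref{jump}). The path therefore crosses
$\rho(y)=1/2$. There Eqs.~(\ref{transfer}) and (\ref{ridge}) give
$R_0({\cal E}-\min{\cal E})\ge\kappa/58-C\epsilon\ge\kappa/60$, which is (iii).
The bound covers every path in the space of all $2N$ displacements, so no
further relaxation of the oxygens can remove the barrier.

To compare with Ref.~\cite{ld}, keep its values $U_d-\Delta=5$, $U_p=3$ and
$U_{pd}=1$, for which $\delta=3$, and let $\Delta$ be large. On every lattice
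with $L\ge4$ the transition then lies in $1.12<\lambda<1.31$. The squared Cu
moment exceeds $0.62$, and the barrier at the transition exceeds $0.012\,t$.

We have not optimized $\epsilon_0$, and the value that the proof yields is very
small. The case $\Delta=3$, $L=2$ of Ref.~\cite{ld} lies outside our range, so
its numerical results are not contradicted. The order of the transition in an
infinite plane at that value of $\Delta$ remains open. Superexchange is then
comparable to the hopping of the singlet and is expected to favor
self-trapping~\cite{cap,pre}. Also, our weakly distorted minima need not be
exactly uniform, and they could contain a large spin polaron pinned by a faint
distortion. What is excluded is that such a state turns continuously into the
small polaron.

To summarize, at large charge-transfer energy we have determined the energy of
a hole in the three-band Peierls-Hubbard model for arbitrary oxygen
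displacements, with an error that does not grow with the system. It follows
that the small polaron forms at a finite coupling through a first-order
transition. The polaron keeps its Cu moment, and it faces a finite barrier to
adiabatic motion from the coupling at which it first becomes the ground state.

\end{document}
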